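\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Topological mixing on all energy surfaces\\ for analytic perturbations of rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq3$ we construct real analytic Hamiltonians with $d$ degrees of freedom, arbitrarily close to a given rotator, that are topologically mixing on every energy surface. This answers a question of Fayad and Saprykina. We also prove that the class of reparametrized rotators in which they found topological weak mixing contains such examples if and only if $d\geq4$.
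\end{abstract}

\section*{Introduction}

Near a non-degenerate integrable Hamiltonian, KAM tori occupy most of the phase space, and it is hard to find even one orbit that explores a whole energy surface; see Herman's question in \cite{H} and the example of \cite{KZZ}. Degenerate integrable systems are more flexible. Katok \cite{K} showed that some of them have smooth perturbations that are ergodic on energy surfaces.

In the analytic category, Fayad and Saprykina \cite{FS} studied perturbations of the rotator $\ip r\om$ on $\T^d\times\R^d$ of the form
\begin{equation}\label{class}
H(\theta,r)=\frac1{\phi(\theta)}\big(\ip r\om+h(\theta)\big),\qquad \phi>0 .
\end{equation}
For $d\geq3$, generic $\om$ and generic small analytic $\phi-1$ and $h$, they proved topological weak mixing: along some sequence of times, the image of any open subset of an energy surface eventually meets any other. A second family of their examples has diffusion at all times, meaning that the image of any open set reaches larger and larger actions as $t\to\infty$. They asked for examples with the following property.

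\begin{definition}[Topological mixing]
The flow $\Phi^t_H$ is \emph{topologically mixing} on the energy surface $E_H(c)=\{H=c\}$ if for any nonempty open subsets $A,B$ of $E_H(c)$ we have $\Phi_H^t(A)\cap B\ne\emptyset$ for all sufficiently large $t$.
\end{definition}

The energy surfaces considered here are unbounded. Topological mixing on all of them therefore implies both topological weak mixing and diffusion at all times.

We call a real function on $\T^d$ \emph{entire} if it extends holomorphically to $\mathbb C^d/\Z^d$, and we write $\|f\|_\rho=\sup_{|\im\theta|\le\rho}|f(\theta)|$. Our first result says that topological mixing is dense in the class \eqref{class} when $d\geq 4$. Perturbations of rotators correspond to $\phi_*=1$, $h_*=0$.

\begin{Main}\label{A}
Let $d\geq4$, $\om_*\in\R^d$ and $\rho,\delta>0$, and let $\phi_*>0$ and $h_*$ be trigonometric polynomials on $\T^d$. There exist $\om\in\R^d$ and entire functions $\phi>0$ and $h$ with
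$$|\om-\om_*|\le\delta,\qquad\|\phi-\phi_*\|_\rho\le\delta,\qquad\|h-h_*\|_\rho\le\delta,$$
such that the flow of \eqref{class} is topologically mixing on every energy surface.
\end{Main}

Linear flows on $\T^3$ have mixing analytic reparametrizations \cite{F}, so one would expect Theorem \ref{A} to hold for $d=3$ as well. It does not.

\begin{Main}\label{B}
Let $d=3$. For any $\om\ne0$ and any real analytic $\phi>0$ and $h$, the set of energies $c$ for which the flow of \eqref{class} is topologically mixing on $E_H(c)$ is meager and has zero Lebesgue measure.
\end{Main}

This set can contain any one prescribed energy (Remark \ref{one}). To obtain all energies with three degrees of freedom, it is enough to let the direction of the frequency depend on $\theta$.

\begin{Main}\label{C}
Let $\om_*\in\R^3$ and $\rho,\delta>0$. There exist entire $X:\T^3\to\R^3$ and $h:\T^3\to\R$ with $\|X-\om_*\|_\rho\le\delta$ and $\|h\|_\rho\le\delta$, such that the flow of
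\begin{equation}\label{affine}
H(\theta,r)=\ip r{X(\theta)}+h(\theta)
\end{equation}
is topologically mixing on every energy surface.
\end{Main}

Theorems \ref{A} and \ref{C} thus answer the question of \cite{FS} for all $d\geq3$. They are sharp in two further respects.

First, Theorem \ref{C} has no analogue for $d=2$. The flow of $X$ is a factor of the flow on each energy surface. If $X$ is close to a nonzero constant on $\T^2$ and has a closed orbit, its flow is not transitive. If it has no closed orbit, one uses the fact that a smooth flow on $\T^2$ without fixed points or closed orbits is never topologically mixing (see \cite{DF}).

Second, density cannot be improved to genericity in Theorem \ref{A}. If $\om$ is non-resonant and $\phi$ is a trigonometric polynomial, the flow of $\om/\phi$ is conjugate to a linear flow. It then converges uniformly to the identity along a sequence of times tending to infinity. This is a $G_\delta$ condition, so a generic Hamiltonian \eqref{class} is topologically mixing on no energy surface.

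We do not treat Hamiltonians that are nonlinear in $r$, nor ergodicity of the infinite Liouville measure. In other settings, topological mixing of energy levels is known for $C^2$-generic Hamiltonians on closed manifolds \cite{BFRV}, and $C^\infty$ mixing pseudo-rotations of the disc were recently constructed in \cite{WYZ}.

Both of our constructions are instances of the approximation by conjugation method of Anosov and Katok \cite{AK}. The idea of letting resonances in different directions act on overlapping time intervals is due to Yoccoz \cite{Y} and Fayad \cite{F}, and its use to stretch the actions comes from \cite{FS}. The difficulty for mixing is that a resonance which shears the time also sends most orbits far away in $r$, and only the remaining orbits count. For Theorem \ref{A} we use two nearly parallel resonances, whose effects cancel on $r$ but not on the time. For $d=3$ there are always long time intervals with at most one resonance, which leads to Theorem \ref{B}. For Theorem \ref{C} we use the jumps produced by slow passage through a resonance, a classical phenomenon of averaging theory \cite{AKN}.

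\section{Notations and definitions}

\subsection{General notations}
We write $\T=\R/\Z$, and $|\cdot|$ is the Euclidean norm. A vector $\om$ is \emph{non-resonant} if $\ip k\om\neq0$ for all $k\in\Z^d\setminus\{0\}$. A nonzero vector has \emph{rational direction} if it is proportional to an integer vector. Notations introduced for one of the three theorems are local to its proof.

We use Dirichlet's theorem in this form: for $\alpha\in\R^n$ and $Q\geq1$, there is an integer $1\le j\le\lceil Q\rceil^n$ such that every coordinate of $j\alpha$ is within $1/Q$ of an integer.

\subsection{Orbit segments}
On $E_H(c)$, the equations of \eqref{class} are $\dot\theta=\om/\phi$ and $\dot r=-\nabla(h-c\phi)/\phi$. An orbit segment from $(\theta,r)$ to $(\theta',r')$ of \emph{duration} $t$ is therefore described by a number $s$, which we call its \emph{length}:
\begin{equation}\label{segment}
\theta'=\theta+s\om,\qquad t=\int_0^s\phi(\theta+\sigma\om)\,d\sigma,\qquad
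r'-r=-\int_0^s\nabla(h-c\phi)(\theta+\sigma\om)\,d\sigma .
\end{equation}
Its \emph{midpoint} is $\theta+s\om/2$.

\subsection{Affine Hamiltonians and tests}\label{tests}
Let $\mathcal A$ be the Fr\'echet space of Hamiltonians \eqref{affine} on $\T^3\times\R^3$ with $X,h$ entire, endowed with the norms $\|X\|_\rho+\|h\|_\rho$, $\rho>0$. Coordinates are \emph{admissible} if they are given by a symplectic map
$$(\theta,r)\mapsto\big(\Psi(\theta),\,D\Psi(\theta)^{-T}(r+\nabla G(\theta))\big),$$
where $G$ is entire and $\Psi$ is a diffeomorphism of $\T^3$ such that $\Psi$ and $\Psi^{-1}$ have entire lifts. These maps form a group, which acts on $\mathcal A$ by homeomorphisms.

A \emph{test} is a triple $(A,B,I)$, where $A,B$ are open subsets of $\T^3\times\R^3$ and $I$ is a compact interval. We say that $H$ \emph{passes} it at time $t$ if
$$\Phi_H^t(A\cap E_H(c))\cap B\ne\emptyset\qquad\text{for all }c\in I.$$
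If $X$ has no zeros, a small error in the energy can be corrected by moving $r$ along $X$. Hence, among such Hamiltonians, passing a test at all times of a given compact set is an open condition.

\section{Proofs of the main theorems}
We reduce each theorem to one proposition. The three propositions are proved in Section \ref{stretch}.

\subsection{The construction for Theorem \ref{A}}
After dividing $\om_*,\phi_*,h_*$ by a constant, we may assume that $\int\phi_*=1$. We may also assume that $\delta<\frac12\min\phi_*$. Put $m=d-1$. We construct rational vectors $\om_n$ and integer vectors $k_n$ such that
\begin{equation}\label{basis}
k_{n-m+1},\dots,k_n\ \text{ is a basis of the vector space }\om_n^\perp\qquad(n\ge m).
\end{equation}
For $n>m$, we make the following choices in the order listed.
\begin{enumerate}
\item A vector $\om_n\in\Q^d$ in the interior of the ball $\mathcal B_{n-1}$, orthogonal to $k_{n-m+1},\dots,k_{n-1}$ but not to $k_{n-m}$.
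\item A vector $e_n\in\Z^d\cap\om_n^\perp$ with $|\ip{e_n}{\om_{n-1}}|\geq T_{n-1}$.
\item A large integer $N_n$. We set $k_n=N_nk_{n-1}+e_n$, so that \eqref{basis} holds.
\item A number $a_n>0$ with $a_nT_{n-1}e^{2\pi(\rho+n)|k_n|}\le2^{-n}\delta$.
\item A large number $T_n>T_{n-1}+1$, which exceeds $10|k_j|$ for all $j\le n$, as well as the norms of all Fourier modes of $\phi_*$ and $h_*$.
\item A closed ball $\mathcal B_n\subset\mathcal B_{n-1}$ centered at $\om_n$, of positive radius at most $T_n^{-2}$, such that $|\ip k\om|\ge\frac12|\ip k{\om_n}|$ whenever $\om\in\mathcal B_n$, $k\in\Z^d$ and $|k|\le T_n$.
\end{enumerate}
To start, let $\mathcal B_{m-1}$ be the closed $\delta$-ball around $\om_*$. In its interior take $\om_m\in\Q^d\setminus\{0\}$ orthogonal to no nonzero mode of $\phi_*$ or $h_*$. Choose $k_1,\dots,k_m$ satisfying \eqref{basis}, and set $T_j=1$ for $j<m$. Then choose $a_1,\dots,a_m$, $T_m$ and $\mathcal B_m$ as in items 4--6.

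Let $\om=\lim\om_n$ and
\begin{equation}\label{series}
\phi=\phi_*+\sum_{j\ge1}a_j\cos2\pi\ip{k_j}\theta,\qquad h=h_*+\sum_{j\ge1}a_j\sin2\pi\ip{k_j}\theta .
\end{equation}
By item 4, these functions are entire, $\phi>0$, and the bounds of Theorem \ref{A} hold.

The vector $\om$ is non-resonant. Indeed, for $n\le j<n+m$, the vector $k_{j-m+1}$ is orthogonal to $\om_n,\dots,\om_j$ but not to $\om_{j+1}$. So $\om_n,\dots,\om_{n+m}$ is a basis of $\R^d$. Each integer vector $k\ne0$ thus has $\ip k{\om_n}\neq0$ for infinitely many $n$, and item 6 gives $\ip k\om\ne0$.

\begin{proposition}\label{pA}
Let $d\ge4$. If $N_n$ and $T_n$ are chosen large enough at each step, the following holds for all $c\in\R$ and $z,z'\in E_H(c)$. As $t\to\infty$, there is an orbit segment in $E_H(c)$ from $z+o(1)$ to $z'+o(1)$ of duration $t+o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{A}]
Take $z\in A$ and $z'\in B$, and let $z_t$ be the initial point of this segment. Then $z_t\to z$, and $\Phi_H^t(z_t)\to z'$ by continuity of the flow.
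\end{proof}

\subsection{The obstruction for Theorem \ref{B}}
The obstruction is a rigidity property of those orbits whose actions do not drift.

\begin{proposition}\label{pB}
Let $d=3$, let $\om$ be non-resonant, and let $\phi>0$ and $h$ be real analytic. For almost every $c$ there is a sequence $t_n\to\infty$ with the following property. If $(\theta_n,r_n)\in E_H(c)$, $(\theta_n',r_n')=\Phi_H^{t_n}(\theta_n,r_n)$, and $r_n'-r_n$ is bounded, then $\dist(\theta_n,\theta_n')\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{B}]
If $\ip k\om=0$ for an integer vector $k\neq0$, then $\cos2\pi\ip k\theta$ is a first integral and no energy surface is transitive. So let $\om$ be non-resonant.

Let $\Pi$ be the orthogonal projection to $\om^\perp$. The coordinates $(\theta,\Pi r)$ identify each $E_H(c)$ with $\T^3\times\om^\perp$, and the flow depends continuously on $c$. Take two compact subsets $A,B$ of this space, with nonempty interiors and disjoint projections to $\T^3$. Let $O_n$ be the set of $c$ such that $\Phi_H^t(A)\cap B=\emptyset$ on $E_H(c)$ for some $t>n$. This set is open, and it has full measure by Proposition \ref{pB}. No energy in $\bigcap_nO_n$ is topologically mixing.
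\end{proof}

\subsection{The construction for Theorem \ref{C}}\label{consC}
A \emph{model} is an element $M$ of $\mathcal A$, together with admissible coordinates $(x,y)\in\T^2\times\T$, $(p,\eta)\in\R^2\times\R$ in which
$$M=\ip vp+K,\qquad K=\ell\cos2\pi y+a\sin2\pi y,\qquad \ell=\ip wp .$$
Here $a>0$, the vectors $v,w\in\R^2$ are independent, and $w$ has rational direction. The model is \emph{rational} if $v$ also has rational direction.

We use $(x,y,\ell,\eta)$ as global coordinates on $E_M(c)$. Define $\mu(\ell)\in(0,\frac12)$ by $\ell=a\cot2\pi\mu(\ell)$. As a function of $y$, $K$ is symmetric about $\mu(\ell)$.

For a test $(A,B,I)$ we consider three properties of a model. Each is required on $E_M(c)$ for every $c\in I$.
\begin{itemize}
\item[(P1)] $K$ has a zero in $A$ and a zero in $B$.
\item[(P2)] There is $\ell$ such that, for every $(x,y)\in\T^3$, the set $\{(x+\sigma v,y,\ell,\eta):\sigma,\eta\in\R\}$ meets both $A$ and $B$.
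\item[(P3)] For all $\xi\in\T^2$ and $\tau\in[0,\frac12]$, there are $\ell$ and points $z^-\in A$, $z^+\in B$ of the form
$$z^\pm=\big(x^\pm,\ \mu(\ell)+\tfrac12\pm\tfrac\tau2,\ \ell,\ \eta^\pm\big),\qquad x^+-x^-\in\xi+\R w .$$
\end{itemize}

Let $M$ be a rational model. A change of basis of $\Z^2$ does not affect these properties, so we may assume that $v=(\beta,0)$. Then $w_2\neq0$. For small $\eps>0$ put
$$\lambda=\frac{w_2}\eps,\qquad\chi(y)=1+\sin2\pi y,\qquad J_\eps=\int_0^1\chi(y)e^{i\lambda\sin2\pi y}\,dy .$$
The stationary points are $\frac14$ and $\frac34$, and $\chi$ vanishes only at the second. Stationary phase therefore gives $|J_\eps|\asymp\eps^{1/2}$. Define
\begin{equation}\label{Meps}
M_\eps=M+\eps\eta+p_1\re g+\im g,\qquad g=\eps^{3/4}J_\eps^{-1}\chi(y)e^{2\pi ix_2}.
\end{equation}
The trigonometric polynomial $g$ has coefficients $O(\eps^{1/4})$, so $M_\eps\to M$ in $\mathcal A$.

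Let us check that $M_\eps$ is again a model. Set $\hat y=x_2-\frac\lambda{2\pi}\sin2\pi y$. In the angles $(x_1,y,\hat y)$, the vector field $X$ of $M_\eps$ is
$$(\beta+w_1\cos2\pi y+\re g)\,\partial_{x_1}+\eps\,\partial_y ,$$
and $g$ is a function of $(y,\hat y)$ whose mean in $y$ is $\eps^{3/4}e^{2\pi i\hat y}$. Hence there are entire functions $F,G$ of $(y,\hat y)\in\T^2$, vanishing for $y=0$, with
\begin{align*}
\eps\partial_yF&=w_1\cos2\pi y+\re g-\eps^{3/4}\cos2\pi\hat y,\\
\eps\partial_yG&=a\sin2\pi y+\im g-\eps^{3/4}\sin2\pi\hat y .
\end{align*}
Put $\hat x=(x_1-F,y)$, and define the new actions by $\hat p\,d\hat x+\hat\eta\,d\hat y=p\,dx+\eta\,dy+dG$. These coordinates are admissible and depend continuously on $\eps>0$. In them,
$$M_\eps=\beta\hat p_1+\eps\hat p_2+\eps^{3/4}(\hat p_1\cos2\pi\hat y+\sin2\pi\hat y),\qquad \hat p_1=p_1 .$$
This is a model with $\hat v=(\beta,\eps)$, $\hat w=(\eps^{3/4},0)$ and $\hat\ell=\eps^{3/4}p_1$. It is rational when $\eps\in\beta\Q$.

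\begin{proposition}\label{pC}
Let $M$ be a rational model, and let $(A,B,I)$ be a test such that $A$ and $B$ meet $E_M(c)$ for all $c\in I$. There are $\eps_0,T>0$ such that:
\begin{itemize}
\item[(a)] $M_\eps$ has \textup{(P1)} for all $\eps\in(0,\eps_0)$.
\item[(b)] If $M$ has \textup{(P1)}, then $M_\eps$ has \textup{(P2)} for $\eps$ in an open dense subset of $(0,\eps_0)$.
\item[(c)] If $M$ has \textup{(P2)}, then $M_\eps$ has \textup{(P3)} for all $\eps\in(0,\eps_0)$.
\item[(d)] If $M$ has \textup{(P2)} and \textup{(P3)}, then $M_\eps$ passes the test at all times $t\geq T$, for all $\eps\in(0,\eps_0)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $\om_*\in\Q^3$ and $\delta<|\om_*|$. We work in the open subset of $\mathcal A$ where $\|X-\om_*\|_\rho<\delta$ and $\|h\|_\rho<\delta$. There, $(\theta,\Pi r)$ are global coordinates on every energy surface, $\Pi$ being the projection to $\om_*^\perp$.

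Fix a countable base of nonempty open subsets of $\T^3\times\om_*^\perp$. Enumerate by $j\ge1$ the tests in which $A,B$ are preimages of members of this base and $I$ has integer endpoints. It suffices to find $H$ that passes each of them at all large times.

We construct rational models $H_n$ and numbers $T_j$ such that $H_n$
\begin{itemize}
\item has (P1) for the tests $j\le n$, (P2) for $j\le n-1$, and (P3) for $j\le n-2$;
\item passes each test $j\le n-3$ at all times $t\ge T_j$.
\end{itemize}
For $H_0$, take a basis of $\Z^3$ in which $\om_*=(\beta,0,0)$, and let $v=(\beta,0)$ and $w=(0,a)$ with $a$ small.

Given $M=H_n$, let $H_{n+1}=M_\eps$, where $\eps\in\beta\Q$ is small and lies in the finitely many open dense sets given by (b). The first requirement follows from (a)--(c). By (d), $H_{n+1}$ passes the tests $j\le n-2$ at all times $t\geq T$, with $T$ independent of $\eps$. If $n\geq3$, set $T_{n-2}=T$. For $j\le n-3$, the remaining times $[T_j,T]$ are covered by openness (Section \ref{tests}) once $\eps$ is small.

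At each step $\eps$ can be arbitrarily small. We can therefore also choose nested closed neighborhoods $\mathcal V_n$ of $H_n$, with diameters tending to zero, whose elements pass each test $j\le n-3$ at all times in $[T_j,T_j+n]$. Their common point is the required Hamiltonian.
\end{proof}

\section{Stretching along resonances}\label{stretch}

\subsection{Two nearly parallel resonances}

\begin{proof}[Proof of Proposition \ref{pA}]
Let $z=(\theta,r)$, $z'=(\theta',r')$ and $t\in[T_n,T_{n+1}]$, where $n$ is large; in particular $n\geq|c|+|r|+|r'|$. Put $N=N_n$ and $j_0=n-m+1$. The assumption $d\geq4$ means that $j_0\le n-2$.

We write $C_n$ for constants determined by $n$ and the choices made before $N_n$. We write $D_n$ for constants determined by $n$ and the choices made before $T_n$. For each $n$, finitely many such constants occur below. The largeness required in the construction is that $\sqrt{N_n}\geq nC_n$ and $T_n\geq nD_n$ for all of them. In particular, every expression $C_n/\sqrt N+D_n/T_n$ below is $o(1)$.

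\medskip\noindent\emph{Step 1. The contribution of each mode.}
Put
$$\eps_j=\ip{k_j}\om,\qquad S_j(s)=a_j\frac{\sin\pi\eps_js}{\pi\eps_j},\qquad b=\sqrt{1+c^2}.$$
Choose $\xi^*$ with $(\cos\xi^*,\sin\xi^*)=(-c,1)/b$. For a segment of length $s$ and midpoint $\vartheta$, define the phases $\xi_j=2\pi\ip{k_j}\vartheta-\xi^*$ modulo $2\pi$. By \eqref{segment}, the $j$-th terms of \eqref{series} contribute
$$-b^{-1}S_j(s)(c\cos\xi_j+\sin\xi_j)\qquad\text{and}\qquad2\pi b\,S_j(s)\sin\xi_j\;k_j$$
to the duration and to the increment $\Delta r$ of the actions, respectively. We only use lengths $s\in[T_n/2,3T_{n+1}]$.

By item 4, the terms $j\geq n+2$ contribute $o(1)$ in total.

For $j<j_0$ we have $|\eps_j|\geq\frac12|\ip{k_j}{\om_{j+m}}|\geq1/C_n$, and the same bound holds for the nonzero modes of $\phi_*$ and $h_*$. So all these terms together contribute $\Delta w$ to the duration and $\Delta W$ to $\Delta r$. Here $w:\T^d\to\R$ and $W:\T^d\to\R^d$ have $C^1$ norm at most $C_n$, and $\Delta$ denotes the increment between the endpoints.

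Since $k_{j_0}\perp\om_n$, we have $|\eps_{j_0}|\le1/(10T_n)$. For $j_0<j\le n$ we have $k_j\perp\om_{n+1}$, so $|\eps_j|\le1/(10T_{n+1})$. The inequality $|\sin\pi x|\geq2\dist(x,\Z)$ gives
\begin{equation}\label{Slow}
|S_{j_0}(s)|\geq\tfrac12a_{j_0}\dist(s,\eps_{j_0}^{-1}\Z),\qquad S_j(s)\geq\tfrac14a_jT_n\quad(j_0<j\le n).
\end{equation}

Let $P(s)=s-\frac cb\sum_{j=j_0}^{n+1}S_j(s)$. Then $P(0)=0$ and $\frac12\le P'\le\frac32$. Suppose that $\xi_{n+1}=0$ and that $|\xi_j|\le\pi/2$ for $j_0\le j\le n$, and write $u_j=S_j(s)\sin\xi_j$. Since $1-\cos\xi_j\le\sin^2\xi_j$, we obtain
\begin{equation}\label{total}
\begin{aligned}
\text{duration}&=P(s)+\Delta w-\frac1b\sum u_j+O\Big(\sum\frac{u_j^2}{|S_j(s)|}\Big)+o(1),\\
\Delta r&=\Delta W+2\pi b\sum u_jk_j+o(1).
\end{aligned}
\end{equation}
Here and below, unmarked sums run over $j_0\le j\le n$.

\medskip\noindent\emph{Step 2. The endpoints.}
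The linear flow of $\om$ is minimal. So there is $s_1$ with $|s_1-P^{-1}(t)|\le n$ and $\theta+s_1\om=\theta'+o(1)$.

The set $\{\xi_{j_0}=\dots=\xi_n=0\}\subset\T^d$ is nonempty and invariant under the linear flow of $\om_n$. Since $\om_n\to\om$, it is $o(1)$-dense. Choose a point $\vartheta_1=\theta+s_1\om/2+o(1)$ in this set. Let $w_1$ and $W_1$ be the increments of $w$ and $W$ from $\vartheta_1-s_1\om/2$ to $\vartheta_1+s_1\om/2$.

Let $\Pi_n$ be the orthogonal projection to $\om_n^\perp$. The basis $k_{j_0},\dots,k_{n-1},e_n$ of this space was chosen before $N$. Hence
$$\Pi_n(r'-r-W_1)=2\pi b\Big(\sum_{j=j_0}^{n-1}v_jk_j+v_ne_n\Big),\qquad|v_j|\le C_n .$$
For a parameter $\lambda\in\R$, set
$$u_j=v_j\quad(j_0\le j\le n-2),\qquad u_{n-1}=v_{n-1}-N(v_n+\lambda),\qquad u_n=v_n+\lambda .$$
Since $k_n=Nk_{n-1}+e_n$, we have
\begin{equation}\label{lever}
2\pi b\sum u_jk_j=\Pi_n(r'-r-W_1)+2\pi b\lambda e_n,\qquad\sum u_j=U-(N-1)\lambda,
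\end{equation}
where $U$ is independent of $\lambda$ and $|U|\le C_nN$. Thus a small $\lambda$ can change the duration by a large amount while hardly affecting the actions.

\medskip\noindent\emph{Step 3. The length.}
Let $s_2=P^{-1}(t-w_1+U/b)$, and let $q\le C_n\le\sqrt N$ be a positive integer with $q\om_n\in2\Z^d$. Since $|\eps_{j_0}|^{-1}\geq10\sqrt N$, there is
$$s\in s_1+q\Z\quad\text{with}\quad|s-s_2|\le3\sqrt N,\qquad\dist(s,\eps_{j_0}^{-1}\Z)\geq\sqrt N .$$
We have $|s-s_1|\le C_nN$ and $P^{-1}(t)\in[2t/3,2t]$, so $s\in[T_n/2,3T_{n+1}]$. Determine $\lambda$ by
\begin{equation}\label{exact}
P(s)+w_1-\frac1b\sum u_j=t .
\end{equation}
This says that $(N-1)\lambda=b(P(s_2)-P(s))$, so $|\lambda|\le C_n/\sqrt N$. Since $j_0\le n-2$, we have $u_{j_0}=v_{j_0}$. Together with \eqref{Slow}, this gives
\begin{equation}\label{small}
\frac{1+u_{j_0}^2}{|S_{j_0}(s)|}\le\frac{C_n}{\sqrt N},\qquad\frac{1+u_j^2}{|S_j(s)|}\le\frac{D_n}{T_n}\quad(j_0<j\le n).
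\end{equation}

\medskip\noindent\emph{Step 4. The midpoint.}
Let $(k_j^*)$ be the basis of $\om_n^\perp$ dual to \eqref{basis}. Clearly $|k_j^*|\le D_n$. Moreover $|k_{j_0}^*|\le C_n$, because the span of $k_{j_0+1},\dots,k_n$ contains $k_{n-1}$ and so does not depend on $N$.

At the point
$$\vartheta_1+\frac1{2\pi}\sum\arcsin\Big(\frac{u_j}{S_j(s)}\Big)k_j^*$$
we have $S_j(s)\sin\xi_j=u_j$ and $|\xi_j|\le\pi/2$ for $j_0\le j\le n$. Moving along $\om_n$ preserves these phases. Since $|\ip{k_{n+1}}{\om_n}|=|\ip{e_{n+1}}{\om_n}|\ge T_n$, a move of size at most $|\om_n|/T_n$ also achieves $\xi_{n+1}=0$. Call the resulting point $\vartheta$.

Now $(s-s_1)\om_n/2\in\Z^d$ and $|s-s_1|\,|\om-\om_n|\le D_n/T_n$. By \eqref{small}, the points $\vartheta\pm s\om/2$ therefore lie within $C_n/\sqrt N+D_n/T_n$ of $\vartheta_1\pm s_1\om/2$. Hence they tend to $\theta'$ and $\theta$, and between them $\Delta w=w_1+o(1)$ and $\Delta W=W_1+o(1)$.

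Take a point $z+o(1)$ of $E_H(c)$ above $\vartheta-s\om/2$, and follow its orbit for length $s$. By \eqref{total}--\eqref{small}, the duration is $t+o(1)$, and the final action $r^+$ satisfies $\Pi_n(r^+-r')=o(1)$. Conservation of energy gives $\ip{r^+-r'}\om=o(1)$. Since $\om_n\to\om\neq0$, it follows that $r^+\to r'$.
\end{proof}

\begin{remark}\label{one}
For $d=3$, the same proof gives topological mixing on $E_H(0)$. Take $k_n=e_n$ in item 3, and divide the $j$-th term of $h$ in \eqref{series} by $N_j$, with $N_1=N_2=1$. For $c=0$, the only change in \eqref{total} is that $u_jk_j$ becomes $u_jk_j/N_j$. Now $j_0=n-1$, and we set
$$u_{n-1}=N_{n-1}v_{n-1},\qquad u_n=N(v_n+\lambda).$$
The action increment is still the one in \eqref{lever}, and $\sum u_j=U+N\lambda$ with $|U|\le C_nN$. The bounds $|u_{j_0}|,|k_{j_0}^*|\le C_n$ remain valid, so Steps 3 and 4 apply. Replacing $h$ by $h+c\phi$ moves the mixing surface to any prescribed energy $c$.
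\end{remark}

\subsection{A single resonance}
We first find long ranges of scales with at most one resonance.

\begin{lemma}\label{window}
Let $\om\in\R^3$ be non-resonant. There are arbitrarily large integers $L$ for which some $k\in\Z^3$, possibly zero, satisfies $|k|\le L^5$, $|\ip k\om|\le e^{-L^5}$, and
$$|\ip l\om|\geq e^{-L}\qquad\text{for all }l\in\Z^3\setminus\Z k\text{ with }|l|\le L^5 .$$
\end{lemma}

\begin{proof}
Let $\Lambda(L)$ be the real span of the integer vectors $l$ with $|l|\le L^{25}$ and $|\ip l\om|<e^{-L}$. Independent integer vectors have Gram determinant at least one. Hence the projection of $\om$ to $\Lambda(L)+\Lambda(L+1)$ is $O(L^{50}e^{-L})$, and this space is proper for large $L$.

If $\Lambda(L)$ were a plane for all large $L$, it would thus be eventually constant, and then orthogonal to $\om$. This contradicts non-resonance. So $\dim\Lambda(L)\le1$ for arbitrarily large $L$.

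If $\Lambda(L)=0$, the pair $(L,0)$ works. Otherwise $\Lambda(L)=\R k$ with $k$ primitive. If $|\ip k\om|>e^{-L^5}$, the pair $(L^5,0)$ works. In the remaining case take $(L,k)$ if $|k|\le L^5$, and $(L,0)$ if not.
\end{proof}

The next lemma is a standard estimate of Jensen--Cartan type.

\begin{lemma}\label{cartan}
Let $f$ be $1$-periodic, holomorphic and bounded by $1$ on $|\im y|\le4$. Suppose that $\max_\R|f|\geq e^{-11L}$, with $L\ge1$. Then $f$ has at most $16L$ zeros in $\T$, and for $0<\eta<e^{-33L}$,
$$\Leb\{y\in\T:|f(y)|\le\eta\}\le CL\,\eta^{1/(16L)},$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Assume that the maximum is attained at $0$. By Jensen's formula, $f$ has at most $11L/\log2<16L$ zeros in the disc $|y|<2$. Divide $f$ by their Blaschke product for this disc. The quotient has no zeros and is bounded by $1$, so by Harnack's inequality its modulus is at least $e^{-33L}$ for $|y|\le\frac12$. There, the Blaschke factor of a zero $z$ has modulus at least $|y-z|/3$. Thus $|f(y)|\le\eta$ forces $y$ to be within $C\eta^{1/(16L)}$ of a zero.
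\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
We may restrict $c$ to a bounded interval $I$. Constants $C$ depend only on $\om,\phi,h,I$, and $L\to\infty$ along the values given by Lemma \ref{window}.

\medskip\noindent\emph{Step 1. Averaging.}
Let $\bar\phi(\ip k\theta)$ and $\bar h(\ip k\theta)$ be the sums of the Fourier terms of $\phi$ and $h$ with $l\in\Z k$, $|l|\le L^5$. If $k=0$, we take $\bar\phi$ and $\bar h$ constant. Put
$$u=\bar\phi',\qquad f_c=\bar h'-cu .$$
These are trigonometric polynomials of degree at most $L^5$. The other terms of $\phi$ and $h-c\phi$ with $|l|\le L^5$ sum to $\partial_\om F$ and $\partial_\om G$ respectively, where
$$\|F\|_{C^2}+\|G\|_{C^2}\le Ce^L,\qquad\|\partial_\om G\|_{C^1}\le C .$$
By analyticity, the terms with $|l|>L^5$ sum to $O(e^{-L^5/C})$ in $C^1$.

Consider a segment of length $0\le s\le e^{2L^4}$, and let $y=\ip k\theta$ at its initial point. Along the segment $\ip k\theta$ changes by at most $se^{-L^5}$. So \eqref{segment} gives, uniformly,
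\begin{align}
t&=s\bar\phi(y)+F(\theta')-F(\theta)+o(1),\label{avt}\\
r-r'&=sf_c(y)k+\nabla G(\theta')-\nabla G(\theta)+o(1).\label{avr}
\end{align}

Suppose that $\max|u|\le e^{-10L}$ for infinitely many of our $L$. Dirichlet's theorem, applied to $L\om$, gives $s\in[L,e^{7L}]$ with $\dist(s\om,\Z^3)\le Ce^{-2L}$. By \eqref{avt}, every segment of this length has duration $s\int\phi+o(1)$. The times $s\int\phi$ then work for all $c$.

We may therefore assume that $\max|u|>e^{-10L}$. Then $k\ne0$, and $|k|\to\infty$ by non-resonance. By analyticity, $u$, $f_c$ and $\bar\phi-\int\phi$ tend to zero uniformly on $|\im y|\le4$.

\medskip\noindent\emph{Step 2. Returning orbits have few speeds.}
Let $T=e^{L^4}$. We claim that for every $c\in I$ outside a set of measure $o(1)$, there is $V\subset\bar\phi(\T)$ with at most $CL$ elements such that
\begin{equation}\label{values}
|f_c(y)|\le e^{2L}/T\quad\Longrightarrow\quad\dist(\bar\phi(y),V)\le2|k|^{1/2}|f_c(y)|+e^{-L^{5/2}}/T .
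\end{equation}

Put $\eta=e^{3L}/T$ and apply Lemma \ref{cartan} to $u\pm\eta$ and to $u$. The set $\{|u|\le\eta\}$ has at most $CL$ components, and its measure is at most $e^{-L^3/20}$. On each component, $\bar\phi$ thus oscillates by less than $e^{-L^{5/2}}/T$. Put one value from each component in $V$. This gives \eqref{values} where $|u|\le\eta$.

Let $R=\bar h'/u$, so that $f_c=u\,(R-c)$. Cut the closure of $\{|u|>\eta\}$ at the points where $|u|=2^i\eta$ for an integer $i\ge0$. Unless $R$ is constant, cut it also at the critical points of $R$. By the bound on the degrees, this gives at most $CL^9$ closed intervals $J$. On each of them, $R$ is monotone and $\max_J|u|\le2\min_J|u|$. We discard the following values of $c$.
\begin{itemize}
\item[(i)] Those within $e^{-L}$ of the value of $R$ at an endpoint of some $J$, or at one fixed point where $|u|$ is maximal. Their measure is at most $CL^9e^{-L}$.
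\item[(ii)] Those for which $\Leb\{y:|R(y)-c|\le\gamma\}>|k|^{1/2}\gamma$ for some $\gamma>0$. By the Hardy--Littlewood maximal inequality for the probability measure $R_*\Leb$, their measure is at most $C|k|^{-1/2}$.
\end{itemize}
For any other $c$, (i) gives $\max|f_c|\geq e^{-11L}$. So $f_c$ has at most $16L$ zeros. We add the values of $\bar\phi$ at these zeros to $V$.

Let $y\in J$ satisfy $|f_c(y)|\le e^{2L}/T$. Then $|R(y)-c|\le e^{-L}$. By (i), the interval $R(J)$ contains $c$, say $c=R(y_0)$ with $y_0\in J$. Monotonicity and (ii) give $|y-y_0|\le|k|^{1/2}|R(y)-c|$. Therefore
$$|\bar\phi(y)-\bar\phi(y_0)|\le2|u(y)|\,|y-y_0|\le2|k|^{1/2}|f_c(y)| ,$$
which proves the claim.

\medskip\noindent\emph{Step 3. Simultaneous recurrence.}
Since the exceptional sets have measure $o(1)$, almost every $c$ satisfies the claim for infinitely many $L$. Fix such $c$ and $L$. By Dirichlet's theorem in dimension $3\#V$, there is $t\in[T,Te^{CL^2}]$ with
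\begin{equation}\label{dir}
\dist(t\om/v,\Z^3)\le Ce^{-2L}\qquad\text{for all }v\in V .
\end{equation}
We show that these times have the required property.

Consider a segment of duration $t$ with $r'-r=O(1)$. Its length $s$ is comparable to $t$. By \eqref{avr}, $s|f_c(y)|=O(e^L)$. So \eqref{values} applies, and gives $v\in V$ with
\begin{equation}\label{close}
s|\bar\phi(y)-v|\le2|k|^{1/2}s|f_c(y)|+o(1).
\end{equation}
Put $\sigma=s-t/v$. By \eqref{dir}, we may replace $\theta'$ by $\theta+\sigma\om$ in \eqref{avt} and \eqref{avr}, at the cost of an error $O(e^{-L})$. Then \eqref{avr} and the bound on $\partial_\om G$ give
$$s|f_c(y)|=O\big((1+|\sigma|)/|k|\big),$$
while \eqref{avt} becomes
$$\int_0^\sigma\big(v+\partial_\om F(\theta+\tau\om)\big)\,d\tau=s\big(v-\bar\phi(y)\big)+o(1).$$
The integrand equals $\phi+o(1)$, so it is at least $\frac12\min\phi$. Combining this with \eqref{close}, we get
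$$|\sigma|\le O(|k|^{-1/2})(1+|\sigma|)+o(1).$$
Hence $\sigma\to0$, and $\dist(\theta,\theta')\to0$.
\end{proof}

\subsection{Passage through a resonance}

\begin{proof}[Proof of Proposition \ref{pC}]
We use the notation of Section \ref{consC}. Uniformity in the parameters is obtained by contradiction. It suffices to consider arbitrary sequences $\eps\to0$ and $c_\eps\to c$ in $I$, with $t\to\infty$ in part (d), and to find the required points of $E_{M_\eps}(c_\eps)$ along a subsequence.

\medskip\noindent\emph{Parts (a) and (b).}
Let $z\in E_M(c)$ have $\cos2\pi y\ne0$. Then there are points of $E_{M_\eps}(c_\eps)$ tending to $z$ that have arbitrarily prescribed values of $\hat y$, and any prescribed values of $p_1$ tending to $p_1(z)$. Indeed, $\hat y$ can be adjusted by changing $y$ by $O(\eps)$. The energy is then adjusted with $p_2$, since $\partial_{p_2}M_\eps=w_2\cos2\pi y$.

For (a), take such a point $z$ in $A$ or in $B$, and prescribe $p_1\cos2\pi\hat y+\sin2\pi\hat y=0$.

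For (b), let $z$ be a zero of $K$ in $A$ or in $B$. At this point $\cos2\pi y\ne0$ and $p_1=c/\beta$. We conclude that, for all small $\eps$, all $c\in I$ and all $\hat y\in\T$, both $A$ and $B$ contain a point of $E_{M_\eps}(c)$ with this $\hat y$ and with $\hat\ell=\eps^{3/4}c/\beta$. If $\eps/\beta$ is irrational, the lines of direction $\hat v$ are dense in $\T^2$, so (P2) holds with this $\hat\ell$. By compactness of $I\times\T^3$, it then holds for all nearby $\eps$ as well.

\medskip\noindent\emph{A consequence of \textup{(P2)}.}
By compactness, the set of $\ell$ that work in (P2) at the energy $c$ is open. Given $\tau\in\R$, we can thus choose such an $\ell$, with $\mu=\mu(\ell)$, so that
\begin{equation}\label{generic}
\cos2\pi(\mu\pm\tau/2)\ne0 .
\end{equation}
Since $v=(\beta,0)$, (P2) yields the following statement.
\begin{itemize}
\item[$(*)$] For any $x_2^-,x_2^+\in\T$, there are points $z^-\in A$ and $z^+\in B$ of $E_M(c)$ of the form $z^\pm=(x_1^\pm,x_2^\pm,\mu\pm\tau/2,\ell,\eta^\pm)$.
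\end{itemize}
By the symmetry of $K$, all these points have the same value of $p_1$. We denote it by $p_1^0$.

\medskip\noindent\emph{Part (c).}
Let $\xi_\eps$ and $\hat\tau_\eps$ be data of (P3) for $M_\eps$. Let $\tau_\eps\in[0,1]$ represent the second coordinate of $\xi_\eps$. We may assume that $\tau_\eps\to\tau$, and we take $\ell,\mu,p_1^0$ as above. Prescribe
$$p_1=p_1^0,\qquad y^\pm=\mu\pm\tau_\eps/2,\qquad\hat y^\pm=\hat\mu(\eps^{3/4}p_1^0)+\tfrac12\pm\hat\tau_\eps/2 ,$$
where $\hat\mu$ is the function $\mu$ of the new model. This determines two values of $x_2$, which we may assume converge to some $x_2^\pm$.

Take $x_1^\pm$ and $\eta^\pm$ from $(*)$, and choose $p_2$ at each of the two points so that $M_\eps=c_\eps$. By \eqref{generic}, the resulting points tend to $z^\pm$, so they eventually lie in $A$ and $B$. Since $\hat x_2=y$ and $\hat w$ is horizontal, they satisfy $\hat x^+-\hat x^-\in\xi_\eps+\R\hat w$. This is (P3).

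\medskip\noindent\emph{Part (d).}
Along an orbit of \eqref{Meps}, $\dot y=\eps$, and $p_1$ and $\hat y$ are constant. Let $\bar y=y(t/2)$, $S=\sin(\pi\eps t)/(\pi\eps)$, and
$$Z(s)=\int_0^sg\,d\sigma=\eps^{-1/4}J_\eps^{-1}e^{2\pi i\hat y}\int_{y(0)}^{y(s)}\chi(y)e^{i\lambda\sin2\pi y}\,dy ,$$
where $y$ is lifted to $\R$. For bounded $p_1$, Hamilton's equations give
\begin{align}
x(t)&=x(0)+tv+S\cos(2\pi\bar y)\,w+(\re Z(t),0),\label{ex}\\
p_2(s)&=p_2(0)+2\pi\big(p_1\im Z(s)-\re Z(s)\big),\label{ep}\\
\dot\eta&=2\pi\big(\ip wp\sin2\pi y-a\cos2\pi y\big)+O(\eps^{1/4}).\label{ee}
\end{align}
The function $\chi(y)/\cos2\pi y$ is smooth on $(\frac14,\frac54)$. So one integration by parts shows that
\begin{equation}\label{parts}
\int_{y_1}^{y_2}\chi(y)e^{i\lambda\sin2\pi y}\,dy=O(\eps)
\end{equation}
for $y_1,y_2$ in a compact subset of this interval. Passing to a subsequence, we are in one of two cases.

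\medskip\noindent\emph{Case 1: $\eps t\le\frac12$.}
Then $t/2\le S\le t$. We may assume that $\eps t\to\tau$ and $tv\to\xi$ in $\T^2$. Take $\ell$ and $z^\pm$ from (P3), and put $y_0=\mu(\ell)+\frac12\in(\frac12,1)$. Since $\sin2\pi y_0\ne0$ and $w$ has rational direction, there is $\bar y=y_0+O(1/S)$ with
$$S\cos(2\pi\bar y)\,w=x^+-x^--\xi\quad\text{in }\T^2 .$$
Start an orbit of energy $c_\eps$ at
$$x=x^-,\qquad y=\bar y-\eps t/2,\qquad\ip wp=\ell+\gamma,\qquad\eta=\eta^-,$$
where $|\gamma|\le1$. Up to time $t$, the variable $y$ stays in a fixed compact subset of $(\frac14,\frac54)$. So $Z=O(\eps^{1/4})$ throughout, by \eqref{parts}. By \eqref{ex} and \eqref{ep}, $x(t)\to x^+$, and $\ip wp=\ell+\gamma+o(1)$ along the orbit.

Since $\ell\sin2\pi y_0=a\cos2\pi y_0$, integrating \eqref{ee} gives
$$\eta(t)-\eta^-=2\pi S\big(\gamma\sin2\pi y_0+o(1)\big),$$
uniformly in $\gamma$. By the intermediate value theorem, $\eta(t)=\eta^+$ for some $\gamma=o(1)$. The endpoints of this orbit tend to $z^-$ and $z^+$.

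\medskip\noindent\emph{Case 2: $\eps t\geq\frac12$.}
We may assume that $\eps t\to\tau$ modulo $2$. Take $\ell,\mu,p_1^0$ as in \eqref{generic}, and consider orbits with $\bar y=\mu$. Since $\mu\in(0,\frac12)$, the interval $[y(0),y(t)]$ contains $\nu\geq1$ points of $\frac14+\Z$. By \eqref{generic}, its endpoints stay away from this set. Removing $\nu$ full periods and applying \eqref{parts} to the rest, we get
$$Z(t)=\Gamma e^{i\psi},\qquad\Gamma=\nu\eps^{-1/4}+O(\eps^{1/4})\to\infty .$$
Here $\Gamma$ is independent of $\hat y$, and $\psi$ differs from $2\pi\hat y$ by a constant. So choosing $\psi$ amounts to choosing $x_2(0)$. Both $x_2(0)$ and $x_2(t)$ depend on $\psi$ with slope $1/(2\pi)$.

Let $\psi_0\in(0,\pi)$ satisfy $\cot\psi_0=p_1^0$. We may assume that the values of $x_2(0)$ and $x_2(t)$ corresponding to $\psi_0$ converge to some $x_2^-$ and $x_2^+$. Take $z^\pm$ from $(*)$, and set $x_1(0)=x_1^-$. Since $\sin\psi_0\ne0$, \eqref{ex} provides $\psi=\psi_0+O(1/\Gamma)$ for which $x_1(t)=x_1^+$ in $\T$. The angles at both ends are now fixed, and they tend to those of $z^\pm$.

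It remains to choose the actions. At each end, solve $M_\eps=c_\eps$ for $p_2$, with $\eta=\eta^\pm$. By \eqref{generic}, the solutions $p_2^\pm(p_1)$ are affine functions of $p_1$ whose coefficients converge. Hence the linear equation
$$p_2^+(p_1)-p_2^-(p_1)=2\pi\Gamma\,(p_1\sin\psi-\cos\psi)$$
has a solution $p_1\to\cot\psi_0=p_1^0$.

Start the orbit with the actions $(p_1,p_2^-(p_1),\eta^-)$. By \eqref{ep}, $p_2(t)=p_2^+(p_1)$. Since $\partial_\eta M_\eps=\eps\neq0$, conservation of energy forces $\eta(t)=\eta^+$. So the endpoints again tend to $z^-\in A$ and $z^+\in B$, which completes the proof.
\end{proof}

\end{document}
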